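\documentclass{article}
\title{Coherent Suslin forests, one tree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\begin{document}
\maketitle

\begin{abstract}
Eskew proved that the guessing principle $W^*_\kappa(\lambda)$ yields a coherent Suslin $(\kappa,\lambda,2)$-forest. We give a short proof of this theorem, in which antichains are dealt with after the forest is complete, by a standard argument inside a single tree. We also simplify the consistency proof for the principle, by showing that the Levy collapse of a Mahlo cardinal forces it without the help of a Cohen subset.
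\end{abstract}

Forests are two-cardinal analogues of trees, introduced by Jech \cite{jech} and given their present name by Wei{\ss} \cite{weiss}. Laver is reported to have built a Suslin $(\omega_1,\omega_2,2)$-forest from $\diamondsuit$ and Silver's principle $W$, but he did not publish the argument. Eskew \cite{eskew} formulated a stronger principle $W^*_\kappa(\lambda)$, proved that it gives a coherent Suslin $(\kappa,\lambda,2)$-forest, and obtained it from a Mahlo cardinal $\kappa$ by a forcing of size $\kappa$. Notaro \cite{notaro} recently derived the case $\lambda=\kappa^+$ of the principle from a morass and diamond, and applied Eskew's theorem to get such forests in $L$. The only proof of that theorem we know of is the original one.

Eskew colors the levels of a $\kappa$-tree recursively. Each coloring must cohere with the earlier ones, and some must also seal a guessed antichain. To meet both demands at once, he attaches to each guessing level a partial order of partial colorings, proves a closure property for it, and builds the coloring from a chain in it. He then bounds the antichains of the forest by a delta-system argument, and shows that a maximal one reflects to a maximal antichain of one of these partial orders.

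We keep his coherence requirement and his way of passing from colorings to a forest, but we need neither the partial orders nor the steps that go with them. Our recursion has a single rule: among the colorings that cohere, take a sealing one if there is any. We prove that there was one only afterwards, and only at one level for each antichain. By then we can work in an ordinary tree of the finished forest. The usual diagonalization in that tree changes the coloring along a ladder, and coherence is unaffected by such a change. This proof occupies the first section, and the second treats the consistency of the principle.

\begin{definition}
Let $F$ be a set of functions into $2$ with domains in $\mathcal{P}_\kappa(X)$, and write $F_z$ for the set of its members with domain $z$. We call $F$ a $(\kappa,X,2)$-\emph{forest} if $F_z$ is nonempty and $F_z=\{u\restriction z : u\in F_{z'}\}$ whenever $z\subseteq z'\in\mathcal{P}_\kappa(X)$.
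\end{definition}

Members of $F$ are \emph{compatible} if some member of $F$ extends both. An \emph{antichain} is a set of pairwise incompatible members, and $F$ is \emph{Suslin} if its antichains all have size $<\kappa$.

For us $\kappa=\mu^+$ with $\mu$ regular, and \emph{small} means of size $<\mu$. We write ``$f=^*g$ on $z$'' when $f$ and $g$ differ on only a small subset of $z$. A forest is \emph{coherent} if $u=^*v$ on $\dom(u)\cap\dom(v)$ for any two members $u,v$. Let $f+t$ denote the result of reversing the values of $f$ on a set $t\subseteq\dom(f)$. When $t$ is small, this is a \emph{small modification} of $f$. Like Eskew's, our forest will be closed under small modifications, which excludes trivial examples.

Say that $u\in F$ \emph{decides} an antichain $A$ if $u$ is compatible with at most one member of $A$. Every member of $A$ decides $A$, and the property passes to extensions.

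\begin{proposition}
\label{count}
If all members of $F_z$ decide the antichain $A$, then $|A|\leq|F_z|$.
\end{proposition}

\begin{proof}
Given $a\in A$, extend it in $F$ to $\dom(a)\cup z$ and restrict to $z$. The result is a member of $F_z$ compatible with $a$, and hence with no other member of $A$. $\square$
\end{proof}

\section{Suslin forests}

We first recall the principles from \cite{eskew}. For a $\kappa$-tree $T$ with levels $T_\alpha$, let $\pi_\alpha$ send each cofinal branch to its node in $T_\alpha$. For $\beta<\alpha$, let $\pi_{\alpha,\beta}:T_\alpha\to T_\beta$ be the predecessor map.

\begin{definition}
A witness to $W_\kappa(\lambda)$ consists of a $\kappa$-tree $T$, a set $B$ of cofinal branches of $T$, and families $W_\alpha\subseteq\mathcal{P}(T_\alpha)$ for $\alpha<\kappa$, such that:
\begin{enumerate}[(1)]
\item $B$ has size $\lambda$.
\item Every $W_\alpha$ has size $<\kappa$.
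\item If $z\in\mathcal{P}_\kappa(B)$, then $\pi_\beta[z]\in W_\beta$ for all sufficiently large $\beta<\kappa$.
\end{enumerate}
\end{definition}

A set $z\in\mathcal{P}_\kappa(B)$ is \emph{captured at} $\gamma$ if for each $\beta\in[\gamma,\kappa)$, $\pi_\beta$ maps $z$ bijectively onto a member of $W_\beta$. By (3) and the regularity of $\kappa$, every such $z$ is captured somewhere. Let $R_\alpha$ be the set of $r\in W_\alpha$ for which there is $\gamma<\alpha$ such that for each $\beta\in[\gamma,\alpha)$, $\pi_{\alpha,\beta}$ maps $r$ bijectively onto a member of $W_\beta$. Thus $\pi_\alpha[z]\in R_\alpha$ whenever $z$ is captured at an ordinal below $\alpha$.

\begin{definition}
A witness to $W^*_\kappa(\lambda)$ consists of a witness to $W_\kappa(\lambda)$, a stationary $S\subseteq\kappa$, and sets $A_\alpha\subseteq W_\alpha^2$ for $\alpha<\kappa$, such that:
\begin{enumerate}[(1)]
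\setcounter{enumi}{3}
\item $\kappa=\mu^+$ with $\mu$ regular, and every $W_\alpha$ contains the singletons and is closed under complements and unions of $<\mu$ sets.
\item For $\alpha\in S$, $R_\alpha$ is closed under unions of $<\mu$ sets and is downward closed in $W_\alpha$.
\item Suppose $x_\xi,y_\xi\in\mathcal{P}_\kappa(B)$ for $\xi<\kappa$, and $\langle b_\xi:\xi<\kappa\rangle$ lists $\bigcup_\xi (x_\xi\cup y_\xi)$ without repetition. Put $Y_\alpha=\{b_\xi:\xi<\alpha\}$. Then for stationarily many $\alpha\in S$:
\begin{enumerate}[(a)]
\item $Y_\alpha$ is captured at $\alpha$.
\item If $r\in R_\alpha$ and $r\subseteq\pi_\alpha[Y_\alpha]$, then $\sup\{\xi<\alpha:\pi_\alpha(b_\xi)\in r\}<\alpha$.
\item $A_\alpha=\{\langle\pi_\alpha[x_\xi],\pi_\alpha[y_\xi]\rangle:\xi<\alpha\}$.
\end{enumerate}
\end{enumerate}
\end{definition}

Fix such a witness for the rest of this section. Each $z\in\mathcal{P}_\kappa(B)$ has at most $\mu$ small subsets, because $z$ injects into some $T_\alpha$, and all small subsets of $T_\alpha$ lie in $W_\alpha$.

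Given colorings $h_\gamma:T_\gamma\to2$ for $\gamma<\alpha$, call $h:T_\alpha\to2$ \emph{admissible} if
\[
h\circ\pi_\alpha=^*h_\gamma\circ\pi_\gamma \text{ on } z,\quad\text{whenever $z$ is captured at $\gamma<\alpha$.}
\]
This is the coherence requirement of \cite{eskew}, phrased for sets of branches. It can be met by the same patching argument as there.

\begin{lemma}
\label{patch}
If $\alpha<\kappa$ and $h_\gamma$ is admissible for every $\gamma<\alpha$, then $T_\alpha$ has an admissible coloring.
\end{lemma}

\begin{proof}
The pairs $\langle\pi_\alpha[z],\gamma\rangle$ with $z$ captured at $\gamma<\alpha$ lie in $W_\alpha\times\alpha$, so we can list them as $\langle r_i,\gamma_i\rangle$ for $i<\nu$, where $\nu\leq\mu$. Let $k_i=h_{\gamma_i}\circ\pi_{\alpha,\gamma_i}$. If $\gamma_j<\gamma_i$, then $k_i=^*k_j$ on $r_j$, since $h_{\gamma_i}$ is admissible. Hence $k_i=^*k_j$ on $r_i\cap r_j$ for all $i,j$.

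Let $h(x)=k_j(x)$ for the least $j$ with $x\in r_j$, and let $h(x)=0$ if there is no such $j$. Only indices $j\leq i$ are used on $r_i$, so $h=^*k_i$ on $r_i$ by the regularity of $\mu$. Since $\pi_\alpha$ is injective on each set captured below $\alpha$, $h$ is admissible. $\square$
\end{proof}

\begin{theorem}[Eskew]
\label{main}
If $W^*_\kappa(\lambda)$ holds, then there is a coherent Suslin $(\kappa,\lambda,2)$-forest that is closed under small modifications.
\end{theorem}

\begin{proof}
Say that $h:T_\alpha\to2$ \emph{seals} if for every small modification $h'$ of $h$, there is $\langle x,y\rangle\in A_\alpha$ such that $h'$ is $0$ on $x$ and $1$ on $y$. Using Lemma~\ref{patch}, recursively choose admissible colorings $h_\alpha$ for $\alpha<\kappa$, subject to the rule:
\begin{center}
\emph{If some admissible coloring of $T_\alpha$ seals, then $h_\alpha$ seals.}
\end{center}
Put $f_\alpha=h_\alpha\circ\pi_\alpha$. Let $F$ consist of all $u:z\to2$, for $z\in\mathcal{P}_\kappa(B)$, such that $u=^*f_\alpha$ on $z$ for all sufficiently large $\alpha$. Then $F$ is coherent and closed under restrictions. If $z$ is captured at $\gamma$, admissibility implies that $F_z$ is exactly the set of small modifications of $f_\gamma\restriction z$, so $1\leq|F_z|\leq\mu$. If $z\subseteq z'$, any $u\in F_z$ extends to a member of $F_{z'}$: take any $v\in F_{z'}$ and overwrite it with $u$. Thus $F$ is a $(\kappa,B,2)$-forest.

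Suppose $A\subseteq F$ is an antichain of size $\kappa$. By Proposition~\ref{count}, we reach a contradiction once we find $z\in\mathcal{P}_\kappa(B)$ such that all members of $F_z$ decide $A$. Let $Y=\bigcup_{a\in A}\dom(a)$. If $|Y|<\kappa$, then $z=Y$ works. Otherwise list $Y$ without repetition as $\langle b_\xi:\xi<\kappa\rangle$, and define $Y_\xi$ as in (6). For $\alpha\leq\kappa$, consider the tree $U_\alpha=\bigcup_{\xi<\alpha}F_{Y_\xi}$.

A node of $U_\kappa$ is either incompatible with all of $A$, or can be extended in $U_\kappa$ to contain a member of $A$. So every node has an extension in $U_\kappa$ that decides $A$. List the nodes that decide $A$ as $\langle d_\xi:\xi<\kappa\rangle$, and put $D_\alpha=\{d_\xi:\xi<\alpha\}$. Since the levels of $U_\kappa$ have size $\leq\mu$, there is a club of limit ordinals $\alpha$ such that $D_\alpha$ is a cofinal subset of $(U_\alpha,\subseteq)$ and each $Y_\xi$ with $\xi<\alpha$ is captured below $\alpha$. Fix $\alpha\in S$ in this club satisfying (a)--(c) for $x_\xi=d_\xi^{-1}\{0\}$ and $y_\xi=d_\xi^{-1}\{1\}$. We note three things about $\alpha$.
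\begin{enumerate}[(i)]
\item \emph{If $z$ is captured below $\alpha$, then $\pi_\alpha[z]\cap\pi_\alpha[Y_\alpha]\subseteq\pi_\alpha[Y_\xi]$ for some $\xi<\alpha$.} The intersection is in $R_\alpha$ by (a), (4) and (5), so (b) applies to it.
\item \emph{$\cf(\alpha)=\mu$.} Otherwise $\pi_\alpha[Y_\alpha]$ is a union of $<\mu$ sets $\pi_\alpha[Y_\xi]\in R_\alpha$. It then belongs to $R_\alpha$ by (5), contrary to (b).
\item \emph{A coloring $h$ of $T_\alpha$ seals if and only if every small modification of $(h\circ\pi_\alpha)\restriction Y_\alpha$ extends a member of $D_\alpha$.} This follows from (c), since $\pi_\alpha$ is injective on $Y_\alpha$.
\end{enumerate}
By (a), $F_{Y_\alpha}$ is the set of small modifications of $f_\alpha\restriction Y_\alpha$. So if $h_\alpha$ seals, then all members of $F_{Y_\alpha}$ decide $A$ by (iii), and we are done. By our rule, it is enough to exhibit \emph{some} admissible coloring of $T_\alpha$ that seals.

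List the small subsets of $Y_\alpha$ as $\langle t_i:i<\mu\rangle$. We choose a $\subseteq$-increasing sequence $\langle u_i:i<\mu\rangle$ in $U_\alpha$ with $t_i\subseteq\dom(u_i)$ and $u_i+t_i\in D_\alpha$. At step $i$, the union of the earlier terms is in $U_\alpha$: by (ii) its domain is $Y_\xi$ for some $\xi<\alpha$, and it differs from $f_\alpha$ on a union of $<\mu$ small sets. Extend it to $v\in U_\alpha$ with $t_i\subseteq\dom(v)$, extend $v+t_i$ to some $d\in D_\alpha$, and let $u_i=d+t_i$.

Now $g=\bigcup_i u_i$ has domain $Y_\alpha$, and each $g+t_i$ extends a member of $D_\alpha$. Let
\[
e=\{b\in Y_\alpha:g(b)\neq f_\alpha(b)\},\qquad h=h_\alpha+\pi_\alpha[e].
\]
Then $(h\circ\pi_\alpha)\restriction Y_\alpha=g$, so $h$ seals by (iii). For every $\xi<\alpha$, the set $e\cap Y_\xi$ is small, because $g\restriction Y_\xi\in F$. It follows from (i) that $h=^*h_\alpha$ on $\pi_\alpha[z]$ whenever $z$ is captured below $\alpha$. Since $h_\alpha$ is admissible, so is $h$. $\square$
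\end{proof}

\begin{remark}
The choice of the $u_i$ is the familiar step by which Jensen's $\diamondsuit$ construction is made to produce a coherent Suslin tree (see \cite{larson}). Eskew performs the same diagonalization in his auxiliary partial orders. What lets us perform it in a tree instead is the last paragraph of the proof, together with the rule for choosing $h_\alpha$. The closure properties of $W_\alpha$ and $R_\alpha$ play no part in our recursion. They serve only to count small sets and to obtain (i) and (ii).
\end{remark}

\section{The Levy collapse}

Eskew obtains $W^*_\kappa(2^\kappa)$ by forcing with $\Col(\mu,{<}\kappa)*\Add(\kappa)$, where the second factor supplies the guesses. We use his $T$, $B$, $W_\alpha$ and $S$, but read each guess from one value of the collapsing function, as in the folklore proof that the Levy collapse adds a diamond sequence.

Conditions in $\Col(\mu,{<}\alpha)$ are partial functions $p$ on $\alpha\times\mu$ of size $<\mu$ with $p(\theta,i)<\theta$. For a generic $G\subseteq\Col(\mu,{<}\kappa)$, let $G_\alpha=G\cap\Col(\mu,{<}\alpha)$. We use the following standard facts (see \cite{kanamori}, Section 10). The model $V[G]$ is a $\mu$-closed extension of each $V[G_\alpha]$. If $\alpha\in(\mu,\kappa]$ is inaccessible, then $\Col(\mu,{<}\alpha)$ has size $\alpha$, is $\alpha$-c.c., and forces $\alpha=\mu^+$. By the chain condition, a $\Col(\mu,{<}\alpha)$-name for a subset of $V$ of size $\leq\mu$ is then equivalent to a $\Col(\mu,{<}\gamma)$-name for some $\gamma<\alpha$, and a name for a club in $\alpha$ is forced to contain a fixed club from $V$.

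\begin{theorem}
\label{levy}
Let $\kappa$ be Mahlo and let $\mu<\kappa$ be regular. Then $\Col(\mu,{<}\kappa)$ forces $W^*_\kappa(2^\kappa)$, and hence adds a coherent Suslin $(\kappa,2^\kappa,2)$-forest closed under small modifications.
\end{theorem}

\begin{proof}
Let $T$ be the tree $2^{<\kappa}$ of $V$, let $B$ be its set of cofinal branches in $V$, and let $W_\alpha=\mathcal{P}(T_\alpha)\cap V[G_\alpha]$. Let $S$ be the set of $V$-inaccessibles between $\mu$ and $\kappa$, which remains stationary. Clause (1) holds because the forcing preserves $2^\kappa$, and (2) because $\kappa$ is inaccessible in $V[G_\alpha]$. Clause (3) holds because each $z\in\mathcal{P}_\kappa(B)$ lies in some $V[G_\gamma]$, and (4) holds by $\mu$-closure.

For $\alpha\in S$, we claim that $R_\alpha$ consists of those $r\in W_\alpha$ that have size $\leq\mu$ in $V[G_\alpha]$. Indeed, a member of $R_\alpha$ projects injectively into some $T_\gamma$ with $\gamma<\alpha$, and $T_\gamma$ has size $\leq\mu$ in $V[G_\alpha]$. Conversely, if $r$ has size $\leq\mu$ there, then for all sufficiently large $\gamma<\alpha$, $r$ belongs to $V[G_\gamma]$ and its members have distinct restrictions to $\gamma$. This proves the claim, and (5) follows.

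For each $\alpha\in S$, fix in $V$ a list $\langle\tau^\alpha_\zeta:\zeta<\theta_\alpha\rangle$ of all $\Col(\mu,{<}\alpha)$-names for subsets of $W_\alpha^2$, up to forced equality, with $\alpha\leq\theta_\alpha<\kappa$. Define
\[
A_\alpha=(\tau^\alpha_\zeta)^{G_\alpha},\quad\text{where }\zeta=\Big(\bigcup G\Big)(\theta_\alpha,0).
\]
For $\alpha\notin S$, let $A_\alpha=\emptyset$.

Suppose $p$ forces that $\langle\dot x_\xi,\dot y_\xi,\dot b_\xi:\xi<\kappa\rangle$ is as in (6) and that $\dot C$ is club in $\kappa$. We may assume that $\dot x_\xi,\dot y_\xi,\dot b_\xi$ are $\Col(\mu,{<}\gamma_\xi)$-names, with $\gamma_\xi<\kappa$. Shrinking $\dot C$, we may also assume $p$ forces that $\pi_\delta$ is injective on $\dot Y_\delta$ for all $\delta\in\dot C$. Choose $\alpha\in S$ closed under $\xi\mapsto\gamma_\xi$, such that $p\in\Col(\mu,{<}\alpha)$ and $p\Vdash\alpha\in\dot C$.

The first $\alpha$ terms of the sequence then have a $\Col(\mu,{<}\alpha)$-name, so $p$ forces (a). It forces (b) as well, since the set of indices in (b) belongs to $V[G_\alpha]$ and has size $\leq\mu$ there, while $\alpha$ is $\mu^+$ there. Finally, for some $\zeta<\theta_\alpha$, $p$ forces the right side of (c) to equal $\tau^\alpha_\zeta$. Extending $p$ by the single value $(\theta_\alpha,0)\mapsto\zeta$ forces (c). By density, (6) holds. $\square$
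\end{proof}

Although the Cohen subset is no longer needed, the consistency theorem as stated in \cite{eskew} follows, by the usual argument that closed forcing preserves diamond.

\begin{corollary}
Under the same hypotheses, $\Col(\mu,{<}\kappa)*\Add(\kappa)$ forces $W^*_\kappa(2^\kappa)$.
\end{corollary}

\begin{proof}
Work in $V[G]$ with the witness above. Since $\Add(\kappa)$ is $\kappa$-closed and of size $\kappa$, it preserves cardinals, $2^\kappa$, the stationarity of $S$, and clauses (1)--(5). Suppose $p$ forces that $\langle\dot x_\xi,\dot y_\xi,\dot b_\xi:\xi<\kappa\rangle$ is as in (6) and that $\dot C$ is club. We may assume $p$ forces $\bigcup_{\xi<\delta}(\dot x_\xi\cup\dot y_\xi)=\dot Y_\delta$ for all $\delta\in\dot C$.

Choose a descending sequence $\langle p_\xi:\xi<\kappa\rangle$ below $p$ and ordinals $\delta_\xi>\xi$, such that $p_\xi$ forces $\delta_\xi\in\dot C$ and decides the first $\delta_\xi$ terms of the named sequence. The decided values form an instance of (6) in $V[G]$. Take a limit $\alpha\in S$ that satisfies (a)--(c) for this instance and is closed under $\xi\mapsto\delta_\xi$. Then $p_\alpha$ forces that $\alpha\in\dot C$ and that (a)--(c) hold at $\alpha$. $\square$
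\end{proof}

\begin{thebibliography}{9}

\bibitem{eskew}
M. Eskew, \emph{Coherent forests}, Proc. Amer. Math. Soc. 143 (2015); arXiv:1901.01117.

\bibitem{jech}
T. Jech, \emph{Some combinatorial problems concerning uncountable cardinals}, Ann. Math. Logic 5 (1973), 165--198.

\bibitem{kanamori}
A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{larson}
P. Larson, \emph{An $\mathbb{S}_{\max}$ variation for one Souslin tree}, J. Symbolic Logic 64 (1999), 81--98.

\bibitem{notaro}
L. Notaro, \emph{Quagmires and large Suslin forests}, preprint, 2026; arXiv:2608.28505.

\bibitem{weiss}
C. Wei{\ss}, \emph{Subtle and ineffable tree properties}, Ph.D. thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 2010.

\end{thebibliography}

\end{document}
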